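\documentclass[letterpaper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\title{Maximal Rank in a Class of Tensors with Three Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r(m,n,p)$ be the largest rank of a complex $m\times n\times p$ tensor.
For $n\le p$ we determine $r(3,n,p)$ whenever $p\ge 2n-2$. It equals
$\lfloor (3n+p)/2\rfloor$ for $2n\le p\le 3n$, and $n+\lfloor 3p/4\rfloor$ for
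$p=2n-1$ and $p=2n-2$. In particular $r(3,3,5)=6$, which settles a case left
open by Atkinson and Stephens in 1979. For the other formats we give upper and
lower bounds. The proofs study the plane curves along which a matrix of linear
forms drops rank.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{rank} of a tensor $T\in\CC^m\otimes\CC^n\otimes\CC^p$ is the least
number of products $a\otimes b\otimes c$ whose sum is $T$. Write $r(m,n,p)$
for the largest rank in this format. This paper concerns the following problem.

\begin{prob}\label{prob:main}
Determine $r(3,n,p)$.
\end{prob}

By symmetry we may assume $n\le p$. We may also assume $p\le 3n$, since
$r(3,n,p)=3n$ for $p\ge 3n$.

In algebraic complexity, $r(3,n,p)$ is the number of multiplications that a
bilinear algorithm needs, in the worst case, to evaluate $p$ bilinear forms in
$3$ and $n$ variables. It can exceed the rank of a general tensor, because rank
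can go up under specialization. A solution must therefore control every
degenerate tensor. With two slices this is possible through Kronecker's normal
form for pencils, which gives $r(2,n,p)=\min\{n+\lfloor p/2\rfloor,\,2n\}$ for
$n\le p$ \cite{JaJa}. With three slices there is no such normal form, and even
small cases have stayed open. Atkinson and Stephens \cite{AS} tabulated
$r(3,3,p)$ for all $p\ne5$. The missing entry is still listed as unknown in the
survey \cite[\S4.6]{BFZ}.

\begin{prob}[Atkinson--Stephens]\label{prob:335}
Is $r(3,3,5)$ equal to $6$ or to $7$?
\end{prob}

We will work with a dual form of these problems. View $T$ as $p$ matrices of
size $3\times n$, and let $U\subset\CC^{3n}$ be the annihilator of their span.
Then $\rank(T)\le r$ exactly when some $r\times 3n$ matrix, each of whose rows
is a Kronecker product $x_i\otimes\varphi_i$, has its null space inside $U$.
The null spaces of such matrices are called \emph{reflexive}. Thus
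Problem~\ref{prob:main} is the following question, with $k=3n-p$.

\begin{prob}\label{prob:dual}
How large a reflexive subspace must a $k$-dimensional space of $3\times n$
matrices contain?
\end{prob}

We will show that there is always one of dimension at least $k/2$, and one of
dimension greater than $k/2$ when $k>n$.

\subsection{Related work}
Atkinson and Stephens \cite{AS} proved $r(3,n,p)\le n+p$ by subtracting
diagonal matrices from the slices. Atkinson and Lloyd \cite{AL} developed this
method further. Sumi, Miyazaki and Sakata \cite{SMS} proved
$r(3,n,p)\le n+p-1$. At $p=2n$ these estimates are within $1$ of the trivial
bound $3n$, whereas we show that the true value is $\lfloor 5n/2\rfloor$.

The formats $m\times n\times(mn-k)$ have received particular attention.
Atkinson and Stephens conjectured that $r(m,n,mn-k)=mn-\lceil k/2\rceil$ for
$k\le\min\{m,n\}$. This holds for $k\le4$ (see \cite[\S4.6]{BFZ}), and a lower
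bound of Bshouty \cite{Bshouty} shows that it fails when $k,m,n$ are all large.
Our results show that for $m=3$ the formula holds for every $k\le n$.

Blekherman and Teitler \cite{BT} bound the maximal rank by twice the generic
rank, and Buczy\'nski and Micha{\l}ek \cite{BM} study the asymptotics of the
maximal rank. Our concern here is with exact values. The correspondence between
reflexive spaces and spaces spanned by rank one matrices is standard in
operator theory \cite{Azoff}. Our lower bounds use the classical substitution
method, applied to tensors of the type constructed by Alexeev, Forbes and
Tsimerman \cite{AFT}. The new content of this paper lies in the upper bounds.

\subsection*{Summary of results and organization of the paper.}
Section~\ref{sec:prep} passes from tensors to reflexive subspaces. In
Section~\ref{sec:tools} we regard $U$ as a matrix of linear forms on $\PP^2$.
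We show that general subspaces of $U$ are reflexive up to a dimension determined
by the curves where this matrix drops rank, and we estimate that dimension.

Section~\ref{sec:long} treats $p\ge 2n$. \textbf{Theorem~\ref{thm:half}} finds
a reflexive subspace of at least half the dimension in every $U$. This yields
\textbf{Theorem~\ref{thm:long}}:
\[
r(3,n,p)=\left\lfloor\frac{3n+p}{2}\right\rfloor
\qquad\text{for } 2n\le p\le 3n .
\]

Section~\ref{sec:short} treats $p<2n$. \textbf{Theorem~\ref{thm:strict}} shows
that one half can then be exceeded. This yields
\textbf{Theorem~\ref{thm:short}}:
\[
n+\left\lfloor\frac{3p}{4}\right\rfloor\le r(3,n,p)\le
\left\lfloor\frac{3n+p-1}{2}\right\rfloor
\qquad\text{for } n\le p<2n .
\]
The two sides agree if $p\ge 2n-2$, and also if $p\ge 2n-4$ and $n+p$ is even.
In particular \textbf{Corollary~\ref{cor:335}} solves Problem~\ref{prob:335}.
We do not determine $r(3,n,p)$ in the other cases.

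We work over $\CC$, and no step uses machine computation. The two results that
we quote without proof are stated in Appendix~\ref{sec:facts}.

\section{From tensors to reflexive subspaces}\label{sec:prep}

Let $V$ be the $3$-dimensional space of linear forms on $\PP^2$, and let $Y$ be
a vector space of dimension $n$. We use the same symbol for a point of $\PP^2$
and a vector in $V^*$ representing it, and for a line and its equation. An
element $u\in V\otimes Y$ is a vector of linear forms, with a value $u(x)\in Y$
at each point $x$. For a subspace $W\subset V\otimes Y$ put
$W(x)=\{w(x):w\in W\}$.

\begin{defn}
The \textbf{closure} of $W$ is
\[
\overline W=\{h\in V\otimes Y: h(x)\in W(x)\text{ for all }x\in\PP^2\}.
\]
We call $W$ \textbf{reflexive} if $\overline W=W$. The largest dimension of a
reflexive subspace of $U$ is denoted by $\rho(U)$.
\end{defn}

If $W\subset V\otimes Y'$ for some $Y'\subset Y$, then also
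$\overline W\subset V\otimes Y'$. So these notions do not depend on the ambient
space $Y$.

\begin{lem}\label{lem:duality}
Let $L\subset V^*\otimes Y^*$ be the span of the $p$ slices of
$T\in V^*\otimes Y^*\otimes\CC^p$, and let $U=L^\perp$. Then
$\rank(T)=3n-\rho(U)$. Hence, for $p\le 3n$,
\[
r(3,n,p)=3n-\min\{\rho(U):\dim U=3n-p\}.
\]
\end{lem}

\begin{proof}
The rank of $T$ is the least dimension of a space that contains $L$ and is
spanned by rank one matrices. The spaces containing $L$ are the spaces
$W^\perp$ with $W\subset U$. A matrix $x\otimes\varphi$ lies in $W^\perp$
exactly when $\varphi$ vanishes on $W(x)$. The annihilator of all such matrices
is $\overline W$, so they span $W^\perp$ exactly when $W$ is reflexive. This
proves the first formula. The second follows because the spaces $U$ that occur
are those of dimension at least $3n-p$, and $\rho$ is monotone under inclusion.
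\end{proof}

We will build reflexive spaces from the following pieces.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $W_i\subset V\otimes Y_i$ is reflexive for $i=1,2$ and
$Y_1\cap Y_2=0$, then $W_1\oplus W_2$ is reflexive.
\item For any subspaces $V'\subset V$ and $Y'\subset Y$, the space
$V'\otimes Y'$ is reflexive.
\item Let $u,h$ be vectors of linear forms on $\PP^2$ or on $\PP^1$. If
$h(x)\in\CC u(x)$ for all $x$, then $h\in\CC u$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the two components of an element of the closure lie in $\overline{W_1}$
and $\overline{W_2}$. In (2), an element of the closure takes values in $Y'$.
Each of its coordinates vanishes on the common zeros of $V'$, and so lies in
$V'$.

In (3) we may assume $u\ne0$. Then $h$ is $u$ times a rational function of
degree $0$. If the entries of $u$ have no common factor, this function is
constant. Otherwise $u=l\otimes y$ for a linear form $l$, and the argument for
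(2) applies.
\end{proof}

We also need to measure how far $U$ is concentrated over subspaces of $Y$.

\begin{defn}
For $Y'\subset Y$ put $\kappa(Y')=\dim\bigl(U\cap(V\otimes Y')\bigr)$. The
\textbf{surplus} of $U$ is
\[
\delta(U)=\max_{Y'\subset Y}\bigl(\kappa(Y')-2\dim Y'\bigr)\ \ge 0 .
\]
\end{defn}

\begin{lem}\label{lem:surplus}
Let $Y_0\subset Y$, and let $U'$ be the image of $U$ in $V\otimes(Y/Y_0)$. Then
\[
\delta(U')+\kappa(Y_0)-2\dim Y_0\le\delta(U).
\]
\end{lem}

\begin{proof}
For $Y_0\subset Y'\subset Y$ we have
$\dim\bigl(U'\cap(V\otimes Y'/Y_0)\bigr)=\kappa(Y')-\kappa(Y_0)$. Choose $Y'$
so that $Y'/Y_0$ attains $\delta(U')$. The left side then equals
$\kappa(Y')-2\dim Y'$.
\end{proof}

\section{Minors and exponents}\label{sec:tools}

Let $\dim U=k$. Writing a basis of $U$ as columns gives an $n\times k$ matrix
$M$ of linear forms. Let $g$ be its rank at a general point. The matrix of
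$g\times g$ minors of $M$ has rank one, so by unique factorization
\begin{equation}\label{eq:factor}
\textstyle\bigwedge^g M=f\cdot\alpha\,\beta^{\top}.
\end{equation}
Here $f$ is the greatest common divisor of these minors, and $\alpha,\beta$ are
homogeneous polynomial vectors whose entries have no common factor. For $g=0$
all three equal $1$. Put
\[
\tau=\deg f,\qquad \eta=\deg\alpha,\qquad\text{so that}\quad
\deg\beta=g-\tau-\eta .
\]
Wherever $M(x)$ has rank $g$, the vectors $\alpha(x)$ and $\beta(x)$ are the
Pl\"ucker vectors of its column space $U(x)$ and of its row space. The rank is
less than $g$ only on the curve $f=0$ and at finitely many other points.

Let $D\subset\PP^2$ be an irreducible curve. The rational functions that are
regular at a general point of $D$ form a discrete valuation ring $R_D$, with a
uniformizer $\pi$. After division by a linear form that does not vanish on $D$,
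the matrix $M$ has entries in $R_D$.

\begin{defn}
Let $\pi^{m_1},\dots,\pi^{m_g}$, with $m_1\le\dots\le m_g$, be the nonzero
entries of the Smith normal form of $M$ over $R_D$. The $m_i$ are the
\textbf{exponents} of $U$ along $D$. Let $c=c(U)$ be the maximum, over all $D$,
of the number of exponents that are at least $2$.
\end{defn}

Recall that $m_1+\dots+m_i$ is the least order of vanishing along $D$ of an
$i\times i$ minor. Taking $i=g$ gives
\begin{equation}\label{eq:tau}
\tau=\sum_D \deg(D)\,\bigl(m_1(D)+\dots+m_g(D)\bigr)\ \ge\ 2c .
\end{equation}

\begin{ex}
Let $s,t\in V$ be independent, and let $U$ be spanned by the columns of
\[
M=\begin{bmatrix}s&t\\0&s\end{bmatrix}.
\]
Then $f=s^2$, and the exponents along the line $s$ are $0,2$. The vector
$(0,s)^\top$ vanishes on this line, and $U(x)=\CC^2$ off it. So $(0,s)^\top$
lies in $\overline U$ but not in $U$, and $\rho(U)=1$.
\end{ex}

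Call $W$ \emph{generically injective} if $\dim W(x)=\dim W$ for general $x$.
For such spaces, an exponent greater than $1$ is the only possible obstruction
to reflexivity.

\begin{lem}\label{lem:poles}
Let $W$ be generically injective with basis $w_1,\dots,w_q$, and let
$h\in\overline W$. Then $h=\sum \theta_iw_i$ for rational functions $\theta_i$
on $\PP^2$. If all exponents of $W$ along $D$ are at most $m$, where $m\ge1$,
then the $\theta_i$ have poles of order at most $m-1$ along $D$.
\end{lem}

\begin{proof}
Appending $h$ to the matrix of $W$ does not change its rank at any point. It
therefore changes the rank neither over $\CC(\PP^2)$ nor over $\CC(D)$. The
first fact gives the functions $\theta_i$.

After an invertible change of the $w_i$ over $R_D$, we may assume that
$w_i=\pi^{m_i}e_i$, where $e_1,\dots,e_n$ is a basis of $Y\otimes R_D$. Then
$h=\sum\theta_i\pi^{m_i}e_i$, so $\theta_i\pi^{m_i}\in R_D$. By the second
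fact, $h$ lies modulo $\pi$ in the span of those $e_i$ with $m_i=0$. Hence
$\theta_i\pi^{m_i}\in\pi R_D$ whenever $m_i\ge1$.
\end{proof}

\begin{lem}\label{lem:general}
Let $W\subset U$ be a general subspace of dimension $q\le g$. Then $W$ is
generically injective. Along each component of $f=0$, its exponents are the $q$
smallest exponents of $U$. Along every other curve its exponents are at
most $1$.
\end{lem}

\begin{proof}
The matrix of $W$ is $MG$ for a general constant $k\times q$ matrix $G$. By the
Cauchy--Binet formula its $i\times i$ minors are
\[
(MG)_{I,J}=\sum_S M_{I,S}\,G_{S,J}.
\]
For fixed $J$, the minors $G_{S,J}$ are linearly independent polynomials in the
entries of $G$. So for general $G$ the matrix $MG$ has rank $q$. For the same
reason, given $D$ and $i\le q$, the least order along $D$ of an $i\times i$
minor is the same for $MG$ as for $M$. We apply this to the finitely many
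components of $f=0$.

Every other curve $D$ meets the open set $\Omega$ on which $M$ has rank $g$.
On $\Omega$ the image of $M$ is a subbundle of $Y\otimes\cO(1)$ generated by
$U$. By Theorem~\ref{thm:kleiman}, the greatest common divisor of the
$q\times q$ minors of $MG$ vanishes to order at most $1$ along $D$.
\end{proof}

\begin{cor}\label{cor:general}
A general subspace of $U$ of dimension $g-c$ is generically injective and
reflexive.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:general} all its exponents are at most $1$. The functions in
Lemma~\ref{lem:poles} then have no poles, so they are constant.
\end{proof}

The next lemma compares $g-c$ with $k$, through \eqref{eq:tau}. It uses that
$\dim V=3$: a vector of linear forms that vanishes on a line $\lambda$ has the
form $\lambda\otimes y$.

\begin{lem}\label{lem:count}
Every $U$ satisfies $k\le 2g-\tau-\eta+\delta(U)$.
\end{lem}

\begin{proof}
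We use induction on $n$. The case $U=0$ is trivial. Fix a line $\lambda$ that
does not divide $f$.

Suppose first that no nonzero element of $U$ vanishes on $\lambda$. By
\eqref{eq:factor}, $M$ has rank $g$ at a general point of $\lambda$. The kernel
of $M|_\lambda$ is a subbundle $\cK\subset U\otimes\cO_\lambda$ of rank $k-g$
with no nonzero global section. Hence $\cK$ is a sum of line bundles of
negative degree, and $\deg\cK\le-(k-g)$. Its annihilator
$\cK^\perp\subset U^*\otimes\cO_\lambda$ has the same degree as $\cK$, and
$\beta|_\lambda$ gives a nonzero map
$\cO_\lambda(-\deg\beta)\to\det\cK^\perp$. Therefore
$k-g\le\deg\beta=g-\tau-\eta$, as required.

Now suppose that $\lambda\otimes y\in U$ with $y\neq0$. In bases of $U$ and $Y$
that begin with $\lambda\otimes y$ and $y$,
\[
M=\begin{bmatrix}\lambda&*\\0&M'\end{bmatrix}.
\]
The columns of $M'$ span the image $U'$ of $U$ in $V\otimes(Y/\CC y)$. Mark the
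invariants of $U'$ with primes. Then $g'=g-1$ and $k'=k-\kappa(\CC y)$.
Redundant columns do not affect $f'$ or $\alpha'$, so
$\bigwedge^{g-1}M'=f'\alpha'\beta'^{\top}$, where the entries of $\beta'$ have
no common factor.

Let $\beta_1$ be the part of $\beta$ indexed by the column sets that contain
the first column. Computing the corresponding minors of $M$ in two ways gives
\[
f\cdot\alpha\,\beta_1^{\top}=\lambda f'\cdot(y\wedge\alpha')\,\beta'^{\top}.
\]
It follows that $\alpha$ is a constant multiple of $y\wedge\alpha'$ and that
$f$ divides $\lambda f'$. Since $\lambda$ does not divide $f$, we get
$\eta'=\eta$ and $\tau'\ge\tau$. By induction and Lemma~\ref{lem:surplus},
\[
k\le 2(g-1)-\tau-\eta+\delta(U')+\kappa(\CC y)\le 2g-\tau-\eta+\delta(U).
\qedhere
\]
\end{proof}

\section{$2n\le p\le 3n$}\label{sec:long}

In this range we solve Problem~\ref{prob:main} completely.

\begin{thm}\label{thm:long}
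If $2n\le p\le 3n$, then $r(3,n,p)=\lfloor(3n+p)/2\rfloor$.
\end{thm}

The upper bound comes from the following statement, which holds for all $k$.

\begin{thm}\label{thm:half}
Every $U\subset V\otimes Y$ satisfies $2\rho(U)\ge\dim U+\delta(U)$.
\end{thm}

\subsection{The upper bound}
Section~\ref{sec:tools} already gives Theorem~\ref{thm:half} when
$\delta(U)=0$. For the part of $U$ that carries the surplus we use the diagonal
perturbation of Atkinson and Stephens \cite{AS}; see also \cite[\S3]{SMS}. We
need a version in which the points of the decomposition avoid a given closed
set.

\begin{lem}\label{lem:avoid}
Let $\dim U=k\ge 2n$, and let $\Sigma\subsetneq\PP^2$ be Zariski closed. There
is a subspace $W\subset U$ with $\dim W\ge k-n$ such that
\[
W=\{h\in V\otimes Y: h(x)\in W(x)\text{ for all }x\notin\Sigma\}.
\]
\end{lem}

\begin{proof}
The space $L=U^\perp$ has dimension $p=3n-k\le n$. Choose coordinates and
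distinct numbers $b_1,\dots,b_n$ so that no point $(0,1,b_i)$ lies in $\Sigma$.
A basis of $L$ forms a tensor, which we write as a triple $(A_0,A_1,A_2)$ of
$n\times p$ matrices. After row and column operations $A_0$ is diagonal, with
entries $a_1,\dots,a_p$. Pad all three matrices with zero columns to size
$n\times n$.

Let $B=\diag(b_1,\dots,b_n)$, and let $P=E_{11}+\dots+E_{pp}$, where the
$E_{ii}$ are matrix units. Put
\[
X_1=I+\varepsilon A_1,\qquad X_2=B+\varepsilon A_2 .
\]
For small $\varepsilon\ne0$, the matrix $X_1$ is invertible and $X_2X_1^{-1}$
has distinct eigenvalues $b_i'$ close to $b_i$. Let $\Pi_i$ be the associated
rank one projections. Since $A_jP=A_j$,
\begin{align*}
\varepsilon(A_0,A_1,A_2)&=(0,X_1P,X_2P)-(-\varepsilon A_0,P,BP)\\
&=\sum_{i=1}^n(0,1,b_i')\otimes\Pi_iX_1P
 -\sum_{i=1}^p(-\varepsilon a_i,1,b_i)\otimes E_{ii}.
\end{align*}
For small $\varepsilon$ all the points in this formula lie outside $\Sigma$.
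Thus $L$ lies in the span of $n+p$ matrices $x_j\otimes\varphi_j$ with
$x_j\notin\Sigma$.

Let $W$ be the annihilator of this span. Then $W\subset U$ and
$\dim W\ge 2n-p=k-n$. If $h(x_j)\in W(x_j)$ for all $j$, then
$\varphi_j(h(x_j))=0$ for all $j$, and so $h\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Choose $Y_0\subset Y$ attaining $\delta(U)$. Put $U_0=U\cap(V\otimes Y_0)$, and
let $U'$ be the image of $U$ in $V\otimes(Y/Y_0)$. By Lemma~\ref{lem:surplus},
$\delta(U')=0$. Corollary~\ref{cor:general} gives a generically injective
reflexive subspace $W'\subset U'$ of dimension $g'-c'$. By \eqref{eq:tau} and
Lemma~\ref{lem:count},
\[
2\dim W'\ge 2g'-\tau'\ge\dim U'.
\]
Let $\Sigma$ be the proper closed set of points $x$ where evaluation
$W'\to Y/Y_0$ is not injective. Since $\dim U_0=2\dim Y_0+\delta(U)$,
Lemma~\ref{lem:avoid} applies to $U_0\subset V\otimes Y_0$ and $\Sigma$. It
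gives $W_0\subset U_0$ with
\[
2\dim W_0\ge 2\dim U_0-2\dim Y_0=\dim U_0+\delta(U).
\]

Lift $W'$ isomorphically to a subspace $\widetilde W\subset U$, and put
$W=W_0\oplus\widetilde W$. It remains to show that $W$ is reflexive. Let
$h\in\overline W$. Its image modulo $Y_0$ lies in $\overline{W'}=W'$, so after
subtracting an element of $\widetilde W$ we may assume $h\in V\otimes Y_0$.
Given $x\notin\Sigma$, write $h(x)=w_0(x)+\widetilde w(x)$ with $w_0\in W_0$
and $\widetilde w\in\widetilde W$. Then $\widetilde w(x)\in Y_0$, which forces
$\widetilde w=0$. So $h(x)\in W_0(x)$ for all $x\notin\Sigma$, and hence
$h\in W_0$.
\end{proof}

\subsection{The lower bound}
We use the substitution method in the following form. Suppose that $j$ of the
slices of a tensor, in some direction, are linearly independent. Then we can
add combinations of them to the other slices, and delete them, in such a way
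that the rank falls by at least $j$. Indeed, let the slices lie in the span of
$r$ independent rank one matrices. The $j$ chosen slices can be completed to a
basis of this span by $r-j$ of these matrices, and we project the other slices
to the span of the latter.

\begin{lem}\label{lem:lower}
Let $n\le p\le 3n$. Then $r(3,n,p)\ge n+\lfloor 3p/4\rfloor$ if $p\le 2n$, and
$r(3,n,p)\ge\lfloor(3n+p)/2\rfloor$ if $p\ge 2n$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:recursion}
r(m,n,p)\ge n+r(m-1,q,p-q)\qquad\text{for }0\le q\le n\le p .
\end{equation}
Take a tensor with $m$ slices of size $n\times p$. The first is $[\,I_n\ 0\,]$.
The others are supported in the first $q$ rows and last $p-q$ columns, where
they form a tensor $S$ of maximal rank. Apply substitution to the last $n-q$
rows. These rows vanish in the first $q$ columns, so those columns stay
independent, and we apply substitution to them next. The deleted rows and
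columns are nonzero only in the first slice, so $S$ is unchanged. This proves
\eqref{eq:recursion}.

Now take $q=\min\{n,\lfloor p/2\rfloor\}$ and $q'=\lfloor(p-q)/2\rfloor$. Then
$q'\le q\le p-q$, and two applications of \eqref{eq:recursion} give
$r(3,n,p)\ge n+q+q'$. For $p\ge 2n$ this is $\lfloor(3n+p)/2\rfloor$. For
$p\le 2n$, checking the residues of $p$ modulo $4$ gives
$q+q'=\lfloor 3p/4\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Lemma~\ref{lem:duality} and Theorem~\ref{thm:half} give
$r(3,n,p)\le 3n-(3n-p)/2$. Lemma~\ref{lem:lower} gives the matching lower bound.
\end{proof}

\section{$n\le p<2n$}\label{sec:short}

In this range $k=3n-p$ exceeds $n$, and the bound $k/2$ is never attained.

\begin{thm}\label{thm:strict}
If $U\subset V\otimes Y$ and $\dim U>\dim Y$, then $2\rho(U)>\dim U$.
\end{thm}

We first record the consequences for Problems~\ref{prob:main}
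and~\ref{prob:335}.

\begin{thm}\label{thm:short}
If $n\le p<2n$, then
\[
n+\left\lfloor\frac{3p}{4}\right\rfloor\le r(3,n,p)\le
\left\lfloor\frac{3n+p-1}{2}\right\rfloor .
\]
Both inequalities are equalities if $p\ge 2n-2$, or if $p\ge 2n-4$ and $n+p$ is
even.
\end{thm}

\begin{proof}
The lower bound is Lemma~\ref{lem:lower}. The upper bound follows from
Theorem~\ref{thm:strict} and Lemma~\ref{lem:duality}. With $N=3n+p$ and
$j=2n-p$, the two bounds are $\lfloor N/2-j/4\rfloor$ and
$\lfloor N/2-1/2\rfloor$. They agree for $j\in\{1,2\}$, and for $j\in\{3,4\}$
when $N$ is even.
\end{proof}

\begin{cor}\label{cor:335}
The maximal rank of a complex $3\times3\times5$ tensor is $6$. In particular,
every $4$-plane in $\PP^8$ lies in the span of six points of the Segre variety
$\PP^2\times\PP^2$.
\end{cor}

General subspaces do not suffice to prove Theorem~\ref{thm:strict}, even in the
format $3\times3\times5$.

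\begin{ex}\label{ex:skew}
Let $\ell,s,t$ be a basis of $V$, and let $u_0,u_1,u_2,u_3$ be the columns of
\[
M=\begin{bmatrix}\ell&t&-s&0\\0&\ell&0&s\\0&0&\ell&t\end{bmatrix}.
\]
Here $g=3$, $f=\ell^2$ and $c=1$, so Corollary~\ref{cor:general} gives only
$\rho\ge2$. A general $3$-dimensional subspace $W$ of the span has a basis
$w_i=u_i+a_iu_0$, $i=1,2,3$. The vector
\[
(sw_1+tw_2)/\ell=(a_1s+a_2t,\ s,\ t)^\top
\]
lies in $\overline W$, because $W(x)$ is spanned by $(1,0,0)^\top$ and $u_3(x)$
for $x\in\ell$. It does not lie in $W$.

However, the special subspace $\langle u_1,u_2,u_3\rangle$ is reflexive. Its
elements satisfy $\ell h_0-th_1+sh_2=0$, and hence so does every
$(h_0,h_1,h_2)^\top$ in its closure. The solutions of this equation in linear
forms make up a space of dimension $9-6=3$.
\end{ex}

The rest of this section proves Theorem~\ref{thm:strict}. Suppose that $U$ is a
counterexample. By Theorem~\ref{thm:half},
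\[
2\rho(U)=k>n\qquad\text{and}\qquad\delta(U)=0 .
\]
After shrinking $Y$, we may assume that $Y$ is spanned by the values of $U$.

\subsection{Reduction to a double line}

\begin{lem}\label{lem:nopair}
For every $y\ne0$ in $Y$ we have $\kappa(\CC y)\le1$.
\end{lem}

\begin{proof}
Suppose that $V'\otimes y\subset U$ with $\dim V'=2$, and write
$Y=\CC y\oplus Y'$. The space $U\cap(V\otimes Y')$ has dimension at least
$k-3$. By Theorem~\ref{thm:half} it contains a reflexive $W'$ of dimension at
least $(k-3)/2$. By Lemma~\ref{lem:basic}, $(V'\otimes y)\oplus W'$ is
reflexive. Its dimension is at least $(k+1)/2$, a contradiction.
\end{proof}

\begin{lem}\label{lem:doubleline}
We have $g=n$ and $k=2a$, where $a=n-c$ satisfies $a>c\ge1$. There is a line
$\ell$ such that $f=\ell^{2c}$ up to a scalar. Along $\ell$, exactly $a$
exponents equal $0$ and the other $c$ equal $2$.
\end{lem}

\begin{proof}
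By Corollary~\ref{cor:general}, \eqref{eq:tau} and Lemma~\ref{lem:count},
\[
k=2\rho(U)\ge2(g-c)\ge 2g-\tau\ge k+\eta .
\]
So $k=2(g-c)$, $\tau=2c$ and $\eta=0$. The last equality says that $U(x)$ is
the same subspace for all general $x$. This subspace contains all values of
$U$, so $g=n$. The inequality $k>n$ now reads $a>c$.

If $c=0$, then $k=2n$, and $U^\perp$ defines a $3\times n\times n$ tensor. By
Lemma~\ref{lem:duality} its rank is $2n$, contrary to Theorem~\ref{thm:sms}.
So $c\ge1$. The remaining claims follow from equality in \eqref{eq:tau}.
\end{proof}

Thus $\dim U(x)=a$ for general $x\in\ell$. Since no exponent equals $1$, we can
also say what happens after dividing by $\ell$.

\begin{lem}\label{lem:divide}
Suppose that $\sum q_iu_i=\ell h$, where $u_i\in U$, the $q_i$ are forms of one
degree, and $h$ is a vector of forms. Then $h(x)\in U(x)$ for general
$x\in\ell$.
\end{lem}

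\begin{proof}
In a suitable basis of $Y\otimes R_\ell$, the image of $M$ is generated by
$e_1,\dots,e_a,\pi^2e_{a+1},\dots,\pi^2e_n$. After dehomogenizing, it contains
$\pi h$. Hence $h$ lies modulo $\pi$ in the span of $e_1,\dots,e_a$, which is
the image of $M$ over $\CC(\ell)$.
\end{proof}

Put
\[
Y_1=\{y\in Y:\ell\otimes y\in U\},\qquad U_1=\ell\otimes Y_1 .
\]
Lemma~\ref{lem:divide} gives $Y_1\subset U(x)$ for general $x\in\ell$. The
kernel of $M|_\ell$ is a subbundle of $U\otimes\cO_\ell$ of rank $k-a=a$, so it
has the form
\[
\cK=\bigoplus_{i=1}^a\cO_\ell(-d_i),\qquad d_i\ge0 .
\]
Its space of global sections is $U_1$. Hence $\dim Y_1$ is the number of
indices with $d_i=0$. Put $d=\sum d_i$.

\subsection{The proof of Theorem~\ref{thm:strict}}
We have $\rho(U)=a$. For each value of $d$ we will find a reflexive subspace
$W\subset U$ of dimension $a+1$, which is a contradiction.

\subsubsection{The case $d\ge2$}
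Let $W\subset U$ be general of dimension $a+1\le g$, with basis
$w_1,\dots,w_{a+1}$. Let $h\in\overline W$. By Lemmas~\ref{lem:poles}
and~\ref{lem:general}, $h=\sum\theta_iw_i$, where the $\theta_i$ have at most
simple poles along $\ell$ and no other poles. So $\theta_i=l_i/\ell$ for linear
forms $l_i$, and
\begin{equation}\label{eq:relation}
\sum_i l_iw_i=\ell h .
\end{equation}

The bundle $(U\otimes\cO_\ell)/\cK$ has rank $a$ and degree $d$. By
Theorem~\ref{thm:kleiman} it is generated by $W$. The kernel of
$W\otimes\cO_\ell\to Y\otimes\cO_\ell(1)$ is therefore $\cO_\ell(-d)$. By
\eqref{eq:relation}, the restrictions $l_i|_\ell$ define a section of
$\cO_\ell(1-d)$. This section is zero because $d\ge2$. Hence the $\theta_i$ are
constant, and $h\in W$.

\subsubsection{The case $d=0$}
Here $\dim Y_1=a$, so $U(x)=Y_1$ for general $x\in\ell$. The image of $U$ in
$V\otimes(Y/Y_1)$ then lies in $\ell\otimes(Y/Y_1)$, which has dimension $c$.
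Thus $\kappa(Y_1)\ge 2a-c>a$, and there is some $u\in U\cap(V\otimes Y_1)$
outside $U_1$. Put $W=U_1\oplus\CC u$.

If $h\in\overline W$, then $h\in V\otimes Y_1$, and $h(x)\in\CC u(x)$ for all
$x\in\ell$. By Lemma~\ref{lem:basic}(3), $h$ agrees on $\ell$ with a constant
multiple of $u$. The difference lies in $\ell\otimes Y_1=U_1$, so $h\in W$.

\subsubsection{The case $d=1$}
Here $\dim Y_1=a-1$. Complete $\ell$ to a basis $\ell,s,t$ of $V$. The summand
$\cO_\ell(-1)$ of $\cK$ gives $u_1,u_2\in U$, not both in $U_1$, such that
$su_1+tu_2$ vanishes on $\ell$. Therefore
\begin{equation}\label{eq:u1u2}
u_1=t\otimes y_0+\ell\otimes y_1,\qquad u_2=-s\otimes y_0+\ell\otimes y_2
\end{equation}
for some $y_0,y_1,y_2\in Y$ with $y_0\ne0$. We have
$su_1+tu_2=\ell\,(sy_1+ty_2)$. By \eqref{eq:u1u2} and Lemma~\ref{lem:divide},
for general $x\in\ell$ the $a$-dimensional space $U(x)$ contains $Y_1$, $y_0$
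and $s(x)y_1+t(x)y_2$. By adding elements of $U_1$ to $u_1$ and $u_2$, we may
change $y_1$ and $y_2$ by arbitrary elements of $Y_1$.

We claim that $y_0\in Y_1$. Otherwise $U(x)=Y_1\oplus\CC y_0$ for general
$x\in\ell$, and so this space contains $y_1$ and $y_2$. We could then arrange
$y_1,y_2\in\CC y_0$. This would make $u_1,u_2$ independent elements of
$V\otimes y_0$, contrary to Lemma~\ref{lem:nopair}.

Next, $y_1$ and $y_2$ are independent modulo $Y_1$. Indeed, if
$b_1y_1+b_2y_2\in Y_1$, then $(b_1t-b_2s)\otimes y_0\in U$. Since also
$\ell\otimes y_0\in U$, Lemma~\ref{lem:nopair} forces $b_1=b_2=0$.

It follows that $U(x)/Y_1$ is spanned by $s(x)y_1+t(x)y_2$ for general
$x\in\ell$. This vector is nonzero modulo $Y_1$ at every point of $\ell$.
Hence the image of any $u\in U$ in $V\otimes(Y/Y_1)$ has the form
\[
\gamma(u)\,(s\otimes y_1+t\otimes y_2)+\ell\otimes\mu(u),
\]
where $\gamma:U\to\CC$ and $\mu:U\to Y/Y_1$ are linear maps that vanish on
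$U_1$, and $\gamma\neq0$. Since
\[
\dim(U/U_1)=a+1>c+1=\dim(Y/Y_1),
\]
there is some $u\in U\setminus U_1$ with $\mu(u)=0$. There are two
possibilities.

\emph{Suppose that $\gamma(u)=0$.} Then $u\in V\otimes Y_1$. Choose $v\in U$
with $\gamma(v)=1$, and put $W=U_1\oplus\CC u\oplus\CC v$. Let
$h\in\overline W$. By Lemma~\ref{lem:basic}(3), applied modulo $Y_1$, we may
subtract a multiple of $v$ and assume $h\in V\otimes Y_1$. For every $x\in\ell$
we have $v(x)\notin Y_1$, so $h(x)\in\CC u(x)$. As in the case $d=0$, this
gives $h\in U_1\oplus\CC u$. Thus $W$ is reflexive of dimension $a+1$.

\emph{Suppose that $\gamma(u)\ne0$.} After scaling $u$ and subtracting an
element of $U_1$, we have $u=s\otimes y_1'+t\otimes y_2'$ with
$y_i'-y_i\in Y_1$. Adjust $u_1,u_2$ so that $y_i=y_i'$. In the basis
$y_0,y_1,y_2$ of $\langle y_0,y_1,y_2\rangle$, the vectors $u_1,u_2,u$ are now
the last three columns of the matrix in Example~\ref{ex:skew}. So they span a
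reflexive space. Write $Y_1=\CC y_0\oplus Y_2$. Then
$Y_2\cap\langle y_0,y_1,y_2\rangle=0$, and by Lemma~\ref{lem:basic}
\[
W=\langle u_1,u_2,u\rangle\oplus(\ell\otimes Y_2)
\]
is reflexive of dimension $3+(a-2)=a+1$.

This completes the proof of Theorem~\ref{thm:strict}. \qed

\begin{rem}
Theorems~\ref{thm:long} and~\ref{thm:short} give the following values of
$r(3,n,p)$.
\[
\begin{array}{c|ccccccccccccc}
p&3&4&5&6&7&8&9&10&11&12&13&14&15\\\hline
n=3&5&6&6&7&8&8&9\\
n=4&&7&7\text{ or }8&8&9&10&10&11&11&12\\
n=5&&&8\text{ or }9&9\text{ or }10&10&11&11&12&13&13&14&14&15
\end{array}
\]
The smallest format that they leave undecided is $3\times4\times5$.
\end{rem}

\appendix
\section{Facts about degeneracy loci and square tensors}\label{sec:facts}

The first statement is Kleiman's transversality theorem \cite{Kleiman}, applied
to the map from $\Omega$ to the Grassmannian of $g$-dimensional quotients of
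$U$ and to a Schubert variety there.

\begin{thm}\label{thm:kleiman}
Let $\Omega$ be a smooth complex variety, let $U$ be a finite-dimensional
vector space, and let $\mathcal E$ be a rank $g$ quotient bundle of
$U\otimes\cO_\Omega$. Let $W\subset U$ be a general subspace of dimension $q$.
Then the subscheme where $W\otimes\cO_\Omega\to\mathcal E$ has rank less than
$\min\{q,g\}$ is either empty, or generically reduced of pure codimension
$|g-q|+1$.
\end{thm}

The second statement was announced in \cite{AS} and proved in
\cite[\S4]{SMS}. We use it only to exclude $c=0$ in
Lemma~\ref{lem:doubleline}.

\begin{thm}\label{thm:sms}
For every $n\ge1$, a complex $3\times n\times n$ tensor has rank at most
$2n-1$.
\end{thm}

\end{document}
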